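\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\softO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{Streaming Hamming Approximation\\ in Near-Optimal Space and Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
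\maketitle

\begin{abstract}
We estimate the Hamming distances between a preprocessed pattern of length
$m$ and all windows of a streaming text, to relative error $\eps$, with
\[
 \softO(\eps^{-2})\text{ words}\qquad\text{and}\qquad
 \softO(1+\eps^{-2}/m)\text{ amortized time per symbol}.
\]
The alphabet may have polynomial size, and no answer is delayed. Both bounds
are optimal up to polylogarithmic factors for every $\eps\ge m^{-1/2}$; for
smaller $\eps$, linear space is unavoidable. Uzna\'nski's recent algorithms use
$\eps^{-8/5}m^{2/5+o(1)}$ or $\eps^{-1}m^{1/2+o(1)}$ words and
$\eps^{-2}m^{o(1)}$ time per symbol.

The worst-case time per symbol of our algorithm is
$\softO(\min\{|\Sigma|,\eps^{-2/3}\})$. For $\eps\ge m^{-1/2}$ it becomes
polylogarithmic over every alphabet if answers may lag by $O(\eps^{-2})$
symbols. Removing this lag would give near-linear time for exact
text-to-pattern Hamming distances with a preprocessed pattern.
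The space and amortized time bounds also hold for $L_1$ distance.
\end{abstract}

\section{Introduction and results}
\label{sec:intro}

Let $P\in\Sigma^m$ be a pattern and $T\in\Sigma^n$ a text. We index from zero,
write $T[a:b]$ for the substring on the integer interval $[a,b)$, and put
\[
 d_s(b)=\Ham(P[0:b],T[s:s+b]),\qquad d_s=d_s(m).
\]
A streaming matcher with relative error $\eps$ reads $T$ from left to right.
On reading $T[s+m-1]$, it outputs a number within $\eps d_s$ of $d_s$.

\paragraph{Model.}
We work in the model of Uzna\'nski~\cite{U26a}. A polynomial-time
preprocessing step sees the whole pattern. Whatever it keeps is charged to the
space of the matcher, which has no other access to $P$. The text does not
depend on the random bits. The quantities $n\ge m\ge2$, $|\Sigma|$ and
$1/\eps\ge2$ are polynomially bounded in $m$, symbols are integers in
$[0,|\Sigma|)$, and a word has $O(\log n)$ bits. \emph{With high probability}
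means with probability $1-n^{-c}$ for an arbitrary fixed $c$, and each theorem
below holds with high probability for all alignments at once. We write
$\softO$ to suppress powers of $\log n$.

We treat a short suffix of the pattern separately from the rest. For an
integer threshold $1\le k\le2m$, a \emph{$k$-estimate} of a number is either
the symbol $\bot$ or an approximation with absolute error at most $\eps k/4$.
The first matcher covers the long prefix.

\begin{theorem}\label{thm:prefix}
There is an integer $L$ with $\eps^{-2}\le L=\softO(\eps^{-2})$ for which the
following holds whenever $m>25L$. For each $k$, a streaming algorithm with
$\softO(\eps^{-2})$ words and $\softO(1)$ worst-case time per arrival outputs a
$k$-estimate of $d_s(m-25L)$ on reading $T[s+m-1]$. The output is not $\bot$
if $d_s\le k$.
\end{theorem}

The second matcher can afford to store its part of the pattern, but it must
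account for the most recent text symbols at once.

\begin{theorem}\label{thm:suffix}
For each $k$ and $1\le M\le m$, a streaming algorithm with
$\softO(M+\eps^{-2})$ words outputs a $k$-estimate of $d_s-d_s(m-M)$ on reading
$T[s+m-1]$. The output is not $\bot$ if $d_s\le k$. Any $M$ consecutive arrivals
take $\softO(M+\eps^{-2})$ time together, and each arrival takes
$\softO(\min\{|\Sigma|,\eps^{-2/3}\})$ time.
\end{theorem}

Together they give our main result.

\begin{theorem}\label{thm:main}
There is a streaming matcher with relative error $\eps$ that uses
$\softO(\eps^{-2})$ words, $\softO(1+\eps^{-2}/m)$ amortized time per arrival,
and $\softO(\min\{|\Sigma|,\eps^{-2/3}\})$ worst-case time per arrival.
If $\eps\ge m^{-1/2}$ and answers may be delayed by $O(\eps^{-2})$ arrivals,
the worst-case time can be made $\softO(1)$ in the same space.
\end{theorem}

Every matcher needs $\Omega(\min\{\eps^{-2},m\})$ bits
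(Appendix~\ref{sec:lower}). Hence, throughout the range where sublinear space
is possible, Theorem~\ref{thm:main} is optimal in space and amortized time up
to polylogarithmic factors. For alphabets of polylogarithmic size the same is
true of its worst-case time.

Two limitations remain. First, the pattern is preprocessed offline, as
in~\cite{U26a,CGKKP}. Second, we do not obtain polylogarithmic worst-case time
with immediate answers over large alphabets. That question is tied to the
exact offline problem for strings of length $O(\ell)$. An exact algorithm with
time $\softO(\ell^{1+\beta})$ lowers our worst-case time to
$\softO(\eps^{-2\beta/(1+\beta)})$, and Fischer, Jin, Polak and
Uzna\'nski~\cite{FJPU} supply one with $\beta<1/2$. Conversely, worst-case time
$\softO(\eps^{-\beta})$ gives exact distances in time $\softO(\ell^{1+\beta})$
after pattern preprocessing (Proposition~\ref{prop:barrier}).

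\paragraph{Prior bounds.}
Clifford and Starikovskaya~\cite{CS} first achieved sublinear space.
Table~\ref{tab:bounds} lists the later bounds. The algorithm
of~\cite{SSU} also reads the pattern in one pass. For $\eps=\Theta(m^{-a})$ with
$0\le a<1/2$, we lower the space exponent of~\cite{U26a} from
$\min\{(2+8a)/5,\,1/2+a\}$ to $2a$. The time exponent drops from $2a$ to zero
in the amortized sense and to $2a/3$ in the worst case.
With both strings in memory, Uzna\'nski~\cite{U26b} recently obtained expected
time $\softO(m+\eps^{-2})$ for $n=2m$. After preprocessing, our matcher attains
this running time in a stream.

\begin{table}[htbp]
\centering\small
\begin{tabular}{lll}
\hline
 & Words & Time per arrival\\ \hline
Starikovskaya et al.~\cite{SSU} & $\softO(\eps^{-2}\sqrt m)$ & $\softO(\eps^{-2})$\\
Chan et al.~\cite{CGKKP} & $\softO(\eps^{-3/2}\sqrt m)$ & $\softO(\eps^{-3})$\\
Uzna\'nski~\cite{U26a} & $\eps^{-1}m^{1/2+o(1)}$ & $\eps^{-2}m^{o(1)}$\\
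Uzna\'nski~\cite{U26a} & $\eps^{-8/5}m^{2/5+o(1)}$ & $\eps^{-2}m^{o(1)}$\\
Theorem~\ref{thm:main} & $\softO(\eps^{-2})$ &
 $\softO(1)$ amortized, $\softO(\eps^{-2/3})$ worst case\\ \hline
\end{tabular}
\caption{Bounds for polynomial alphabets and $\eps\ge m^{-1/2}$.}
\label{tab:bounds}
\end{table}

We describe a stretch of text by its difference from a piece of the pattern
that it nearly matches. Such descriptions appear in the protocols
of~\cite{CS}. Any other good alignment differs from this reference by an
approximate period, as in~\cite{CKP}. Its distance is therefore determined by
two vectors of small norm: text minus pattern, and pattern minus shifted
pattern. We estimate their inner product by Fourier sampling, a tool used
in~\cite{CM,U26a}. The variance in~\cite{U26a} is proportional to the energy of
the whole pattern, whereas ours involves only the two small norms. One
sampling distribution serves all shifts, by a subset-sum argument of the kind
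used for Cayley graph sparsifiers~\cite{BKLM}. References are found by testing
longer and longer prefixes, following Porat and Porat~\cite{PP}, with prefix
lengths adapted to the places where approximate periods break.

To process a large alphabet quickly, we merge symbols by random translations
and signs, and split positions into affine buckets at heavy frequencies. These
devices are those of the offline estimator in~\cite[Section~4]{U26b}, which
translates around the whole cycle, buckets both strings, and uses all
frequencies. Our translations are short, so the text can be read in batches.
We sample frequencies, and we bucket only the text, so that bucketing adds no
error on pairs of equal symbols.

Section~\ref{sec:fourier} builds the Fourier sketch.
Section~\ref{sec:periods} uses approximate periods to turn it into a summary
of a text fragment. Sections~\ref{sec:prefix}, \ref{sec:suffix}
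and~\ref{sec:combine} prove Theorems~\ref{thm:prefix}, \ref{thm:suffix}
and~\ref{thm:main}. The appendices contain standard tools, the lower bounds,
and the extension to $L_1$.

\section{The Fourier sketch}
\label{sec:fourier}

Let $2\le N=O(m)$, identify $\Z_N$ with $[0,N)$, and put
$\omega=e^{2\pi\mathrm i/N}$. A \emph{signal} is a map $f:\Z_N\to\C^\Sigma$,
with coordinates $f_c$ for $c\in\Sigma$. Its unitary transform is
$\widehat f(j)=N^{-1/2}\sum_uf(u)\omega^{-ju}$. Norms are Euclidean, and inner
products are linear in the first argument. A string $Y$ indexed by an interval
$J\subseteq[0,N)$ is encoded by the signal $\chi_Y$ that equals the basis
vector of $Y[u]$ at $u\in J$ and vanishes elsewhere.

The first lemma takes $Q$ Fourier samples of an encoded string at
polylogarithmic cost per symbol. Rounding is discussed in
Appendix~\ref{sec:tools}.

\begin{lemma}\label{lem:sample}
Let $Q\le N$ be prime. Let $\Omega$ be a set of polynomial size, with a
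positive distribution $p$ given by $O(\log n)$-bit dyadic numbers. Give each
$z\in\Omega$ a frequency $j(z)\in\Z_N$ and a polynomially bounded vector
$v(z)\in\C^\Sigma$. In polynomial time one can draw independent
$z_1,\ldots,z_Q\sim p$ and linear functionals $Z_1,\ldots,Z_Q$ on signals,
stored in $\softO(Q)$ words, with the following properties.
\begin{enumerate}
\item[(a)] For every fixed signal $f$ and every fixed $\gamma:\Omega\to\C$,
\[
 \E\Bigl|\frac1Q\sum_{l=1}^Q\gamma(z_l)Z_l(f)
  -\sum_z\gamma(z)\langle\widehat f(j(z)),v(z)\rangle\Bigr|^2
 =O\Bigl(\frac{A\|f\|^2\log^2N}{Q}\Bigr),
\]
where $A=\max_j\sum_{z:j(z)=j}|\gamma(z)|^2\|v(z)\|^2/p(z)$.
\item[(b)] All values $Z_l(\chi_Y)$ can be computed in one pass over $Y$, using
$\softO(Q)$ words and $\softO(Q)$ time per batch of at most $Q$ symbols.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\in[0,N)$ write $Qj/N=q_j+\delta_j$, with $q_j$ an integer and
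$0\le\delta_j<1$. Frequencies with equal $q_j$ form a \emph{cell}. For
$0\le y<Q$,
\begin{equation}\label{eq:taylor}
 \omega^{-jy}=\sum_{r\ge0}\frac{(-2\pi\mathrm i\delta_j)^r}{r!}\,
   (y/Q)^r\,e^{-2\pi\mathrm i q_jy/Q}.
\end{equation}
If $j(z)$ falls in a cell with probability $\mu$, the \emph{height} of the cell
is the least power of two $H\ge\max\{1,Q\mu\}$. Then $H<2Q$, and at most $2Q/H$
cells have height $H$. A cell has at most $2N/Q$ frequencies, so the union
$S_H$ of these cells has size at most $4N/H$.

\paragraph{The functionals.}
Choose the following four objects independently: pairwise independent uniform
translations $t_c\in[0,Q)$ for $c\in\Sigma$; four-wise independent uniform signs
$\sigma(c,\kappa)$ for $c\in\Sigma$ and $0\le\kappa<2Q$; a uniform nonzero
$\alpha\in\Z_Q$; and pairwise independent uniform offsets $\beta(y_1)\in\Z_Q$
for $0\le y_1\le N$. All have seeds of $\softO(1)$ bits. We call them the
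\emph{hashes}. For $y=Qy_1+y_0\in[0,N+Q)$ with $0\le y_0<Q$, put
\[
 \psi(y)=(\alpha y_0+\beta(y_1))\bmod Q,\qquad h_H(y)=\floor{H\psi(y)/Q}.
\]
Positions with the same $y_1$ form a \emph{row}. For every fixed complex
function $\phi$ of the position,
\begin{equation}\label{eq:split}
 \E\sum_{\kappa<H}\Bigl|\sum_{y:h_H(y)=\kappa}\phi(y)\Bigr|^2
 \le\frac3H\Bigl|\sum_y\phi(y)\Bigr|^2+\sum_y|\phi(y)|^2 .
\end{equation}
To see this, note that positions in different rows receive independent uniform
values of $\psi$. They collide under $h_H$ with a common probability
$\rho\le\ceil{Q/H}/Q\le3/H$. Distinct positions of one row receive a uniform
pair of distinct values, and collide with a common probability $\rho'\le\rho$.
The left side of~\eqref{eq:split} thus equals
\[
 \rho\Bigl|\sum_y\phi(y)\Bigr|^2
 -(\rho-\rho')\sum_{\text{rows }R}\Bigl|\sum_{y\in R}\phi(y)\Bigr|^2
 +(1-\rho')\sum_y|\phi(y)|^2 .
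\]

One sample is drawn as follows. Take $z\sim p$, put $j=j(z)$, let $H$ be the
height of its cell, and take $\kappa$ uniform in $[0,H)$. Let $f_{c,H,\kappa}$
be $f_c$ with all positions $u$ satisfying $h_H(u+t_c)\ne\kappa$ set to zero.
Define
\[
 F=\sum_c\sigma(c,\kappa)\omega^{-jt_c}\widehat f_{c,H,\kappa}(j),\qquad
 V=\sum_c\sigma(c,\kappa)\omega^{-jt_c}v_c(z),\qquad
 Z(f)=\frac{H}{p(z)}F\,\overline V .
\]
The $Q$ samples share the hashes and are otherwise independent. For each one we
keep $z,j,H,\kappa$ and the scalar $H\overline V/p(z)$. The vector $v(z)$ is
discarded.

\paragraph{Error from sampling.}
Averaging over the signs bounds $|F|^2|V|^2$ by
$3\|v(z)\|^2\sum_c|\widehat f_{c,H,\kappa}(j)|^2$. By~\eqref{eq:split},
\[
 \E\sum_{\kappa<H}\sum_c|\widehat f_{c,H,\kappa}(j)|^2
 \le\frac3H\|\widehat f(j)\|^2+\frac{\|f\|^2}N .
\]
Using $H|S_H|\le4N$, we obtain
\[
 \E|\gamma(z)Z(f)|^2
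 \le3A\sum_H\sum_{j\in S_H}\Bigl(3\|\widehat f(j)\|^2+\frac HN\|f\|^2\Bigr)
 =O(A\|f\|^2\log N).
\]
The expected variance of the average of $Q$ samples, given the hashes, is
at most $1/Q$ times this. It remains to compare the conditional mean with the
target.

\paragraph{Error from hashing.}
Define the signal $g^H$ by
$\widehat{g^H}(j)=\sum_{z:j(z)=j}\overline{\gamma(z)}v(z)$ for $j\in S_H$, with
all other coefficients zero. Cauchy--Schwarz gives
$\|\widehat{g^H}(j)\|^2\le A\Pr[j(z)=j]$. Hence $\|g^H\|^2\le A$, and
the energy of $\widehat{g^H}$ in any one cell is at most $AH/Q$.
By Parseval, the mean of $\gamma(z)Z(f)$ given the hashes is
\[
 \sum_H\sum_{\kappa<H}\sum_{c,c'}\sigma(c,\kappa)\sigma(c',\kappa)
 \sum_uf_{c,H,\kappa}(u)\,\overline{g^H_{c'}(u+t_c-t_{c'})}.
\]
Since $\sum_\kappa f_{c,H,\kappa}=f_c$, the terms with $c=c'$ add up to
$\sum_H\langle f,g^H\rangle$. This is exactly the target.

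Fix $H$, write $g=g^H$, and let $\mathcal E_H$ be the sum of its terms with
$c\ne c'$. Average first over the signs and then, using~\eqref{eq:split}, over
$\psi$. With $a_j^{cc'}=\widehat f_c(j)\overline{\widehat g_{c'}(j)}$ this gives
\[
 \E|\mathcal E_H|^2\le2\sum_{c\ne c'}\E\Bigl[
 \frac3H\Bigl|\sum_ja^{cc'}_j\omega^{-j(t_c-t_{c'})}\Bigr|^2
 +\sum_u|f_c(u)|^2|g_{c'}(u+t_c-t_{c'})|^2\Bigr].
\]
Given $t_{c'}$, the translation $t_c$ is uniform on $Q\le N$ values. The second
terms therefore contribute at most $2A\|f\|^2/Q$. For the first terms we use an
inequality of large-sieve type. For any complex numbers $a_j$,
\[
 \frac1Q\sum_{y=0}^{Q-1}\Bigl|\sum_ja_j\omega^{-jy}\Bigr|^2
 \le e^{4\pi}\sum_{\text{cells }C}\Bigl(\sum_{j\in C}|a_j|\Bigr)^2 .
\]
Indeed, substitute~\eqref{eq:taylor}, apply the triangle inequality over $r$,
bound $(y/Q)^r$ by one, and use Parseval on $\Z_Q$ for each $r$.
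By Cauchy--Schwarz within each cell, the first terms contribute
\[
 O\Bigl(\frac1H\sum_C\Bigl(\sum_{j\in C}\|\widehat f(j)\|^2\Bigr)
 \Bigl(\sum_{j\in C}\|\widehat g(j)\|^2\Bigr)\Bigr)=O(A\|f\|^2/Q).
\]
There are $O(\log N)$ heights, so
$\E|\sum_H\mathcal E_H|^2=O(A\|f\|^2\log^2N/Q)$. This proves~(a).

\paragraph{Updates.}
By linearity, consider one batch $Y$ of at most $Q$ symbols, and fix $H$.
Each symbol $c=Y[u]$ adds $\sigma(c,h_H(u+t_c))$ to entry $u+t_c$ of an array
$w$. Then
\[
 F=N^{-1/2}\sum_{y:h_H(y)=\kappa}w(y)\omega^{-jy},
\]
and $w$ is supported on at most three rows. In row $y_1$, factor out
$\omega^{-jQy_1}$ and expand $\omega^{-jy_0}$ by~\eqref{eq:taylor}. Keeping
$O(\log n)$ terms gives inverse-polynomial error. For each retained $r$ and
each sample we then need
\[
 \sum_{y_0:h_H(y)=\kappa}w(y)(y_0/Q)^r\,e^{-2\pi\mathrm i q_jy_0/Q}.
\]
Substitute $y_0\equiv\alpha^{-1}(\psi(y)-\beta(y_1))\pmod Q$ in the exponent.
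The values $\psi(y)$ in bucket $\kappa$ form an interval of length at most
$\ceil{Q/H}$. Up to a known phase, the sum is thus a polynomial of degree below
$\ceil{Q/H}$, evaluated at a $Q$th root of unity. Its coefficients depend on
$\kappa$ but not on $j$. If $Q_\kappa$ samples use this height and bucket,
Lemma~\ref{lem:nufft} serves all of them in time
$\softO(\ceil{Q/H}+Q_\kappa)$. The total over $\kappa$, $r$, rows and heights
is $\softO(Q)$.
\end{proof}

Now fix a cyclic string $X$ of length $N$. Put $x=\chi_X$ and
\[
 g_\tau(u)=x(u)-x(u-\tau),\qquad
 \Delta_X(\tau)=|\{u\in\Z_N:X[u]\ne X[u-\tau]\}|=\tfrac12\|g_\tau\|^2 .
\]
The function $\Delta_X$ is even and subadditive, and
$\widehat g_\tau(j)=(1-\omega^{-j\tau})\widehat x(j)$. Let $Y$ be a string on
$J$ and put $f=\chi_Y-\one_Jx$. For $W\subseteq J$,
\begin{equation}\label{eq:expand}
 2\,|\{u\in W:Y[u]\ne X[u-\tau]\}|
 =\|\one_Wf\|^2+2\langle\one_Wf,g_\tau\rangle+\|\one_Wg_\tau\|^2 .
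\end{equation}
To estimate the last two terms, we need one distribution that dominates the
spectra of all the $g_\tau$.

\begin{lemma}\label{lem:envelope}
Let $\mu_j$ be the maximum of $\|\widehat g_\tau(j)\|^2/\|g_\tau\|^2$ over
$\tau$ with $g_\tau\ne0$, or zero if there is none. Then
$\sum_j\mu_j=O(\log^3N)$.
\end{lemma}
\begin{proof}
The nonzero values of $\|g_\tau\|^2$ fall in $O(\log N)$ ranges $[E,2E)$.
Among the shifts in one range, take an inclusion-maximal set
$\tau_1,\ldots,\tau_h$ whose subset sums are distinct modulo $N$. Then
$h\le\log_2N$. By maximality, every shift $\tau$ in the range is a combination
of the $\tau_i$ with coefficients in $\{0,\pm1\}$. It follows that
$|1-\omega^{-j\tau}|\le\sum_i|1-\omega^{-j\tau_i}|$, and so
\[
 \frac{\|\widehat g_\tau(j)\|^2}{\|g_\tau\|^2}
 \le\frac hE\sum_i\|\widehat g_{\tau_i}(j)\|^2 .
\]
The right side does not depend on $\tau$, and its sum over $j$ is at most $2h^2$.
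\end{proof}

A \emph{query} is a pair $(\tau,W)$ consisting of a shift and an interval.
A \emph{run} is a sequence of queries $(\tau,W_0\cap(\tau+W_1))$ in which
$\tau$ ranges over consecutive integers and $W_0,W_1$ are fixed integer
intervals.

\begin{proposition}\label{prop:sketch}
Let $L\ge2$ be a polynomially bounded integer. In polynomial time, $X$ can be
preprocessed into $\softO(L)$ words describing a linear map $\sk$ with
$\softO(L)$ coordinates. The vector $\sk(\chi_Y)$ is computable in one pass
with $\softO(L)$ words and $\softO(L)$ time per batch of at most $L$ symbols.
For fixed $f=\chi_Y-\one_Jx$, $\tau\in[0,N)$ and $W\subseteq[0,N)$, with high
probability one obtains from $\sk(f)$ estimates of
\[
 \langle\one_Wf,g_\tau\rangle\ \text{ within }\
 \frac{\|f\|\|g_\tau\|+1}{\sqrt L},\qquad
 \|\one_Wg_\tau\|^2\ \text{ within }\ \frac{\|g_\tau\|^2+1}{\sqrt L}.
\]
A run of at most $L$ queries takes $\softO(L)$ time.
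\end{proposition}
\begin{proof}
For $W=[a,b)$ we have $\one_W(u)=\sum_{\xi\in\Z_N}w_\xi\omega^{\xi u}$, where
\begin{equation}\label{eq:window}
 w_0=\frac{b-a}N,\qquad
 w_\xi=\frac{\omega^{-\xi a}-\omega^{-\xi b}}{N(1-\omega^{-\xi})}\quad(\xi\ne0).
\end{equation}
Put $\theta_0=1$ and $\theta_\xi=1/\min\{\xi,N-\xi\}$ otherwise. Then
$|w_\xi|\le\theta_\xi$ and $\sum_\xi\theta_\xi=O(\log N)$. By Parseval,
\[
 \langle\one_Wf,g_\tau\rangle
 =\sum_{j,\xi}\gamma(j,\xi)\langle\widehat f(j),\widehat x(j+\xi)\rangle,
 \qquad\gamma(j,\xi)=w_\xi\bigl(1-\omega^{(j+\xi)\tau}\bigr).
\]
Apply Lemma~\ref{lem:sample} to $\Omega=\Z_N^2$, giving $(j,\xi)$ the frequency
$j$ and the vector $\widehat x(j+\xi)$. Take a prime $Q$ between
$\min\{L,N\}/2$ and $\min\{L,N\}$. To define $p$, round each
$\theta_\xi\mu_{j+\xi}$ up to a positive dyadic number, adding $O(N^{-2})$.
Raise one weight until the total is a power of two, and normalize. By
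Lemma~\ref{lem:envelope}, $p(j,\xi)=\Omega(\theta_\xi\mu_{j+\xi}/\log^4N)$.
This distribution does not depend on the query, and
\[
 A=\max_j\sum_\xi\frac{|w_\xi|^2\|\widehat g_\tau(j+\xi)\|^2}{p(j,\xi)}
 =O(\|g_\tau\|^2\log^5N).
\]
The first estimate thus has mean squared error
$O(\|f\|^2\|g_\tau\|^2\log^7N/Q)$.

For the second, store with each sample the scalar
$\langle\widehat x(j),\widehat x(j+\xi)\rangle/p(j,\xi)$. Its product with
$\gamma(j,\xi)(1-\omega^{-j\tau})$ has mean
$\langle\one_Wg_\tau,g_\tau\rangle=\|\one_Wg_\tau\|^2$ and second moment at
most $A\|g_\tau\|^2$. We average these products over the $Q$ samples.
For both quantities, average $O((L/Q)\log^7N)$ independent copies, take real
parts, and take the median of $O(\log n)$ independent averages. This gives the
stated errors, with the additive $1/\sqrt L$ left for rounding.

A batch or run has at most $\min\{L,N\}\le2Q$ elements, so it suffices to spend
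$\softO(Q)$ time per copy. For batches this is Lemma~\ref{lem:sample}(b).
A run splits into $O(1)$ parts on which either $W$ is empty, or each endpoint
of $W$ is a constant or $\tau$ plus a constant. By~\eqref{eq:window}, on such a
part each estimator is a sum of $O(Q)$ terms $c\,\omega^{e\tau}$ or
$c\,\tau\omega^{e\tau}$, with known $c$ and $e$. The transposed evaluation in
Lemma~\ref{lem:nufft} computes it for all $\tau$ in $\softO(Q)$ time.
\end{proof}

\section{Approximate periods and text summaries}
\label{sec:periods}

An integer $\tau\ge0$ is a \emph{$K$-period} of a string $U$ if
$U[u]\ne U[u-\tau]$ for at most $K$ positions $u\in[\tau,|U|)$. For the
pattern, let
\[
 D(\tau,b)=|\{u\in[\tau,b):P[u]\ne P[u-\tau]\}| ,
\]
which is nondecreasing in $b$. Let $r\le s$ be alignments with
$\tau=s-r\le b$. Comparing both $P[u]$ and $P[u-\tau]$ with $T[r+u]$ gives
\begin{equation}\label{eq:triangle}
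 D(\tau,b)\le d_r(b)+d_s(b),\qquad
 d_r(b)\le d_r(\tau)+D(\tau,b)+d_s(b).
\end{equation}

The sketch needs a cyclic string. Padding $U$, or joining its ends, can add
$\tau$ mismatches at shift $\tau$. We avoid this by reflecting the order of
suitable blocks.

\begin{lemma}\label{lem:closure}
For every string $U$ of length $b\ge1$ and every $K\ge0$, one can construct in
polynomial time a cyclic string $X$ of length between $2b$ and $3b$ such that
$X[0:b]=U$ and $\Delta_X(\tau)\le16K$ for every $K$-period $\tau\le b/2$ of $U$.
\end{lemma}
\begin{proof}
Let $q\le b/2$ be the largest such period. If $q=0$, take $X=UU$. Otherwise
extend $U$ to a string $U'$ of length $hq$, where $h=\ceil{b/q}\ge2$, by setting
$U'[u]=U[u-q]$ for $u\ge b$. Then $q$ is a $K$-period of $U'$. Fix a $K$-period
$\tau\le q$ of $U$. For $u\ge b$, compare $U'[u]=U[u-q]$ with $U[u-q-\tau]$, and
the latter with $U'[u-\tau]$. Each comparison fails for at most $K$ values of
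$u$, so $\tau$ is a $3K$-period of $U'$.

Write $U'=B_1\cdots B_h$ with blocks of length $q$, and put
\[
 X=B_1B_2\cdots B_h\,B_h\cdots B_2B_1 .
\]
Let $\partial(B,B')=\Ham(B[q-\tau:q],B'[0:\tau])$ count the mismatches at shift
$\tau$ across a boundary from $B$ to $B'$. Let $E_0$ count those inside the
blocks of $U'$, and put $E_1=\sum_{i<h}\partial(B_i,B_{i+1})$. Then
$E_0+E_1\le3K$. The numbers $e_i=\Ham(B_i,B_{i+1})$ have sum at most $K$, and
the triangle inequality gives
\begin{gather*}
 \partial(B_{i+1},B_i)\le\partial(B_i,B_{i+1})+2e_i,\\
 \partial(B_h,B_h)\le\partial(B_{h-1},B_h)+e_{h-1},\qquad
 \partial(B_1,B_1)\le\partial(B_1,B_2)+e_1 .
\end{gather*}
Hence $\Delta_X(\tau)\le2E_0+4E_1+4K\le16K$.
\end{proof}

We call $X$ the \emph{$K$-closure} of $U$. Its first use is to show that the
approximate periods of the prefixes of $P$ break in few places.

\begin{lemma}\label{lem:break}
There is $\Lambda=O(\log m)$ such that for every $K\ge1$ one can find in
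polynomial time a set $\mathcal B\subseteq[0,m]$ of $O(\log^2m)$
\emph{breakpoints}, including $0$ and $m$, with the following property. If
$1\le a\le b\le m$, the interval $(a,b]$ has no breakpoint, and $\tau\le a/4$,
then $D(\tau,a)\le K$ implies $D(\tau,b)\le\Lambda K$.
\end{lemma}
\begin{proof}
Choose $h=O(\log m)$ with $2^h>hm+1$, and put $\Lambda=16h$. For each power of
two $M\le m$, define a sequence starting at $z_0=M$. Let $z_{i+1}\le m$ be the
least integer for which some $\tau_i\le M/2$ satisfies
\[
 D(\tau_i,z_i)\le K,\qquad D(\tau_i,z_{i+1})>\Lambda K,
\]
and stop if there is none. The sequence is increasing.

Suppose $\tau_0,\ldots,\tau_{h-1}$ all exist. Two sets of indices then have the
same sum. Cancel their common part and take the least remaining index $i$. This
writes $\tau_i$ as a signed sum of fewer than $h$ shifts $\tau_j$ with $j>i$.
Each of these satisfies $\tau_j\le z_{i+1}/2$ and
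$D(\tau_j,z_{i+1})\le D(\tau_j,z_j)\le K$. For the $K$-closure $X$ of
$P[0:z_{i+1}]$, subadditivity gives
$D(\tau_i,z_{i+1})\le\Delta_X(\tau_i)\le16hK$, a contradiction.

So each sequence has at most $h$ terms. Let $\mathcal B$ consist of all of
them, together with $0$ and $m$. Given $a,b,\tau$, take $M\le a<2M$ and the
last $z_i\le a$ in the sequence of $M$. If $D(\tau,a)\le K$ and
$D(\tau,b)>\Lambda K$, then $z_{i+1}$ exists and lies in $(a,b]$.
\end{proof}

Its second use is to summarize a text fragment that is close to a known
interval of the pattern.

\begin{lemma}\label{lem:summary}
Fix $0\le a<b\le m$ and polynomially bounded integers $K\ge1$, $L\ge4$. After
preprocessing $P$ into $\softO(L)$ words, one can build a \emph{summary} of a
string $Y$ indexed by $[a,b)$ in one pass, with $\softO(L)$ words and
$\softO(L)$ time per batch of at most $L$ symbols. For fixed $Y$, $0\le\tau<b$
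and $W\subseteq[\max\{a,\tau\},b)$, the following hold with high probability.
\begin{enumerate}
\item[(a)] The answer to the query $(\tau,W)$ is either $\bot$ or within
$K/\sqrt L$ of $|\{u\in W:Y[u]\ne P[u-\tau]\}|$.
\item[(b)] The answer is not $\bot$ if $\Ham(Y,P[a:b])\le K$ and $D(\tau,b)\le K$.
\end{enumerate}
A run of at most $L$ queries takes $\softO(L)$ time.
\end{lemma}
\begin{proof}
Put $\tau_0=0$. Let $\tau_{i+1}$ be the least $K$-period of $P[0:b]$ with
$\tau_i+(b-\tau_i)/2<\tau_{i+1}<b$, as long as one exists. There are
$O(\log m)$ terms, since $b-\tau_i$ at least halves at each step. Let $X_i$ be
the $2K$-closure of $P[0:b-\tau_i]$, and put
\[
 Y_i[u]=Y[u+\tau_i]\quad\text{for }u\in J_i=[\max\{a-\tau_i,0\},\,b-\tau_i).
\]
For each $i$, the summary contains the sketch of
$f_i=\chi_{Y_i}-\one_{J_i}\chi_{X_i}$ from Proposition~\ref{prop:sketch},
applied to $X_i$. The sketch of the second term is computed in preprocessing.
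The summary also contains the mismatch counter of Lemma~\ref{lem:counter} for
$Y_i$ against $X_i$ on $J_i$, with threshold $K'=32K$.

Given $(\tau,W)$, take the last $\tau_i\le\tau$, and put $\tau'=\tau-\tau_i$ and
$W'=W-\tau_i$. For $u\in W'$ we have $0\le u-\tau'<b-\tau_i$. The required count
is therefore $|\{u\in W':Y_i[u]\ne X_i[u-\tau']\}|$.
Estimate $\|g_{\tau'}\|^2$, using the whole cycle as the window. Return $\bot$
if this estimate exceeds $4K'$ or if the counter has rejected $Y_i$. Otherwise
$\|g_{\tau'}\|^2\le8K'+1$ and $\|f_i\|^2\le8K'$. The counter estimates the first
term of~\eqref{eq:expand}, and the sketch estimates the other two, each with
error $O(K/\sqrt L)$. Multiplying $L$ by a constant inside the construction
gives~(a).

Under the hypotheses of~(b), $Y_i$ differs from $X_i$ in at most
$K+D(\tau_i,b)\le2K$ positions of $J_i$, so the counter does not reject. The
choice of $i$ gives $\tau'\le(b-\tau_i)/2$. Comparing $P[u-\tau_i]$ and
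$P[u-\tau]$ with $P[u]$ for $u\in[\tau,b)$ gives $D(\tau',b-\tau_i)\le2K$. Hence
$\|g_{\tau'}\|^2\le2K'$ by Lemma~\ref{lem:closure}, and its estimate is at most
$3K'+\frac12$. This proves~(b). Finally, a run splits into at most one run for
each $i$.
\end{proof}

In the rest of the paper, sketches and summaries are applied only to substrings
of the fixed text. There are polynomially many substrings, placements and
queries. We assume that the guarantees hold for all of them, and that the
filters of Lemma~\ref{lem:filter} are correct at all alignments. This event has
high probability by a union bound. It also covers queries chosen on the basis
of earlier answers.

\section{A matcher for the long prefix}
\label{sec:prefix}

A summary must know its reference alignment before its text fragment is read.
Away from breakpoints, Lemma~\ref{lem:break} lets us choose the reference from
a shorter prefix. Near a breakpoint we store the pattern and look ahead with a
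\emph{$k$-filter} (Lemma~\ref{lem:filter}). For a pattern of length $\ell$, a
$k$-filter uses $\softO(\ell)$ words and $\softO(1)$ time per arrival. It
accepts all alignments at distance at most $k$ and none at distance above $3k$.

\begin{proof}[Proof of Theorem~\ref{thm:prefix}]
Take $\mathcal B$ from Lemma~\ref{lem:break} with threshold $6k$. For an integer
$L\ge4$ chosen below, define
\[
 a_0=0,\qquad
 \lambda_i=\max\{L,\floor{\dist(a_i,\mathcal B)/24}\},\qquad
 a_{i+1}=a_i+6\lambda_i,\qquad b_i=a_i+7\lambda_i .
\]
Stop at the first index $I$ with $m-a_I\le24L$. We call $0,\ldots,I$ the
\emph{stages}. Stage $i$ is \emph{short} if $\lambda_i=L$ and \emph{long}
otherwise. Stages $0$ and $I$ are short.

We have $|\lambda_{i+1}-\lambda_i|\le\lambda_i/4+1\le\lambda_i/2$. Thus
consecutive $\lambda_i$ are within a factor of two, and the $b_i$ increase. For
$i<I$ we have $6\lambda_i\le(m-a_i)/4$. Hence
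\begin{equation}\label{eq:last}
 18L<m-a_I\le24L,
\end{equation}
and in particular every $b_i$ is at most $m$. Each step $a_{i+1}-a_i$ is at
least $\max\{6,\dist(a_i,\mathcal B)/8\}$, so $O(\log m)$ stages start between
consecutive breakpoints. Therefore $I+1\le I_*$ for some $I_*=O(\log^3m)$
that depends only on $m$. Put
\[
 K=11\Lambda I_*k,\qquad L=\ceil{(44\Lambda I_*^2/\eps)^2},
 \qquad\text{so that}\quad I_*K/\sqrt L\le\eps k/4 .
\]
Stage $i$ will test the prefix of length $c_i$, where $c_{-1}=c_0=0$,
$c_i=a_i-\lambda_i$ for $0<i<I$, and $c_I=m-25L\le a_I-\lambda_I$. The $c_i$
with $i<I$ are nondecreasing.

\paragraph{The algorithm.}
In stage $i$, partition the alignments into \emph{blocks} of $\lambda_i$
consecutive values. An alignment is \emph{admitted} to stage $i$ if both of the
following hold.
\begin{enumerate}
\item Either $i=0$, or it passed the test of stage $i-1$.
\item If stage $i$ is short, it is accepted by a $k$-filter for the pattern
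positions $[c_{i-1},b_i)$. There are at most $21L$ such positions.
\end{enumerate}
The first admitted alignment $r$ of a block is its \emph{anchor}. If $i<I$, the
block builds the summary of $T[r+a_i:r+b_i]$ from Lemma~\ref{lem:summary}, with
parameters $a_i,b_i,K,L$. A block without an anchor does nothing.

An anchor $r_i=r$ of stage $i$ determines a chain $r_0\le\cdots\le r_i$, where
$r_j$ is the anchor of the stage-$j$ block in which $r_{j+1}$ was tested. Thus
$0\le r_{j+1}-r_j<\lambda_j$. The block of $r$ \emph{inherits} pointers to the
summaries of $r_0,\ldots,r_{i-1}$. The text intervals
\[
 [r_j+a_j,\ r_{j+1}+a_{j+1}),\qquad0\le j<i,
\]
partition $[r_0,r+a_i)$. The $j$th one lies in the fragment summarized by
$r_j$, because $b_j=a_{j+1}+\lambda_j$.

The block \emph{tests} each of its alignments $s\ge r$. The interval
$[s,s+c_i)$ is contained in $[r,r+a_i)$. So $d_s(c_i)$ is the sum over $j<i$ of
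the counts requested from the $j$th inherited summary by the query
\[
 \tau=s-r_j,\qquad W=[a_j,\ a_{j+1}+r_{j+1}-r_j)\cap[\tau,\tau+c_i).
\]
Queries with empty $W$ are skipped; all others have $\tau<b_j$. The result of
the test is $\bot$ if some answer is $\bot$, and the sum of the answers
otherwise. By Lemma~\ref{lem:summary}(a), it is a $k$-estimate of $d_s(c_i)$.
The alignment \emph{passes} if the result is a number at most $2k$, and then
$d_s(c_i)\le3k$. Our output for $s$ is the result of its test in stage $I$, or
$\bot$ if it is not tested there.

\paragraph{Alignments with $d_s\le k$ pass every test.}
Such an $s$ is accepted by every filter. Suppose it is admitted to stage $i$.
Its block then has an anchor $r_i\le s$. Take the chain of $r_i$ and put
$r_{i+1}=s$. We claim that
\begin{equation}\label{eq:chain}
 d_{r_j}(b_j)\le d_{r_{j+1}}(b_j)+9\Lambda k\qquad(0\le j\le i).
\end{equation}
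Both $r_j$ and $r_{j+1}$ have distance at most $3k$ on the prefix of length
$c_{j-1}$. If stage $j$ is short, its filter accepted $r_j$, and so
$d_{r_j}(b_j)\le6k$. If stage $j$ is long, every breakpoint, including $0$, is
at distance at least $24\lambda_j$ from $a_j$. Since
$c_{j-1}\ge a_j-14\lambda_j$, the interval $(c_{j-1},b_j]$ has no breakpoint, and
$\tau=r_{j+1}-r_j<\lambda_j\le c_{j-1}/4$. The first inequality
of~\eqref{eq:triangle} gives $D(\tau,c_{j-1})\le6k$. Lemma~\ref{lem:break} then
gives $D(\tau,b_j)\le6\Lambda k$. As $d_{r_j}(\tau)\le3k$, the second inequality
of~\eqref{eq:triangle} proves~\eqref{eq:chain}.

The $b_j$ increase, so iterating~\eqref{eq:chain} yields
$d_{r_j}(b_j)\le k+9\Lambda I_*k\le K-k$. For each query that is not skipped,
\eqref{eq:triangle} now gives $D(s-r_j,b_j)\le K$. By
Lemma~\ref{lem:summary}(b), no answer is $\bot$. The result is at most
$k+\eps k/4$, so $s$ passes. By induction, $s$ receives a number in stage $I$.

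\paragraph{Scheduling.}
Say that it is \emph{time $t$} when the stages have read $T[0:t]$, and let the
filters run $8L$ symbols ahead. Consider a stage-$i$ block whose first
alignment is $s_0$. It fixes its anchor $r$ at time $s_0+a_i$, before its
fragment begins. Its own summary is complete by time $s_0+a_i+8\lambda_i$. Its
inherited summaries are complete by time $r+b_{i-1}\le s_0+a_i+3\lambda_i$.
During the $\lambda_i$ steps following time $s_0+a_i+3\lambda_i$ it performs its
tests, at most $L$ consecutive alignments every $L$ steps. These form one run
for each inherited summary.

We check that anchors can be fixed on time. A stage-$(i+1)$ block starting at
$s_1$ meets only stage-$i$ blocks with $s_1-\lambda_i<s_0<s_1+2\lambda_i$.
Their tests end by time $s_1+a_i+6\lambda_i=s_1+a_{i+1}$, as required. While it
waits, a block of a long stage remembers its first passing alignment, and a
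block of a short stage remembers all $L$ outcomes. Either one also keeps the
chains and summary pointers of the $O(1)$ blocks that tested it. In a short
stage $i$, the filter verdicts for the block starting at $s_0$ depend only on
$T[0:s_0+a_i+8L]$, so they too are available.

\paragraph{Resources.}
A stage-$i$ block holds state only within $8\lambda_i$ steps of time $s_0+a_i$.
Thus $O(1)$ blocks per stage are active, and each points to $O(I_*)$ summaries.
We delete a summary when no active block points to it. Each short stage also
keeps one filter and its last $O(L)$ verdicts. The total space is $\softO(L)$,
and any $L$ consecutive steps take $\softO(L)$ time.

To obtain a worst-case bound, spread the work of each group of $L$ steps over
the next $L$ arrivals. Including the lookahead, the stages then lag at most
$10L$ symbols behind the input, which we buffer. The last test of $s$ is
finished once $s+a_I+14L$ symbols have arrived. By~\eqref{eq:last}, this is
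before the answer is due. The result waits for $O(L)$ arrivals in an output
buffer.
\end{proof}

\section{A matcher for the short suffix}
\label{sec:suffix}

Near the end of the pattern, batches are too short to pay for $\eps^{-2}$
samples each. We instead give each batch a number of samples proportional to
its share of the mismatches with a common reference.

\begin{proof}[Proof of Theorem~\ref{thm:suffix}]
Rename the suffix $P$, so that $|P|=M$, and renumber the alignments accordingly.
Keep $P$ and the last $O(M)$ text symbols. As in the online reduction
of~\cite{CEPP}, cut $P$ into pieces of decreasing length: while $R\ge2$ symbols
remain, remove the first $\floor{R/2}$ of them. The final symbol is compared
directly. Each of the $O(\log M)$ pieces is an interval $[b-\ell,b)$ with
$b\ge M/3$ and $M-b\ge\ell$. Let $S=\Theta(\eps^{-2}\log^2m)$, with a large
constant. It suffices to return, for each piece, either $\bot$ or its number of
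mismatches within $O(k/\sqrt S)$, and to avoid $\bot$ when $d_s(b)\le k$.

\paragraph{A common reference.}
Fix a piece. Run a $k$-filter for $P[0:b]$ and return $\bot$ at the alignments
it rejects. Store the $6k$-closure $X$ of $P[0:b]$. Partition the alignments
into groups of $\ceil{b/2}$ consecutive values. In one group, let $r$ be the
first accepted alignment and put $Y[u]=T[r+u]$. If $r+\tau$ is an accepted
alignment of the group, then $\tau\le b/2$, and $D(\tau,b)\le6k$
by~\eqref{eq:triangle}. Hence $\Delta_X(\tau)\le96k$.

Let $r+\tau_*$ be the last accepted alignment of the group. On $[0,b)$, the
strings $Y$ and $X$ differ in at most $3k$ positions. On $[\tau_*,\tau_*+b)$
they differ in at most $3k+96k$ positions, as we see by comparing both with
$X[u-\tau_*]$. Thus
\begin{equation}\label{eq:budget}
 \Ham(Y[0:\tau_*+b],X[0:\tau_*+b])\le102k .
\end{equation}
The mismatch count of the piece at alignment $r+\tau$ is given
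by~\eqref{eq:expand} with $W=[\tau+b-\ell,\tau+b)$. We tabulate
$\|\one_Wg_\tau\|^2$ for all $\tau\le b/2$ in preprocessing.

\paragraph{One batch.}
Split each group into batches of $\ceil{\ell/2}$ alignments, the last possibly
shorter. Consider a batch whose first and last accepted alignments are
$r+\tau_1$ and $r+\tau_2$. Its windows lie in $J=[\tau_1+b-\ell,\tau_2+b)$,
which has length at most $2\ell$. Restrict $Y$ to $J$, put
$f=\chi_Y-\one_J\chi_X$, and count the mismatches $\nu=\|f\|^2/2$ directly.
Prefix sums give every $\|\one_Wf\|^2$ exactly. If $\nu=0$, the cross term
in~\eqref{eq:expand} vanishes. Otherwise estimate it by
Proposition~\ref{prop:sketch}, with parameter the least power of two
$L'\ge\max\{2,S\nu/k\}$. The error is
\[
 O\bigl(\sqrt{\nu k/L'}\bigr)=O\bigl(k/\sqrt S\bigr).
\]
By~\eqref{eq:budget}, $L'=O(S)$. We prepare a sketch for every such power of
two, in $\softO(S)$ words altogether. Sketching both terms of $f$ and answering
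the run takes $\softO(\ell+S\nu/k)$ time.

Alternatively, the counts of the batch can be computed exactly in time
$\softO(\ell\min\{|\Sigma|,\sqrt\ell\})$~\cite{FP,Abr}. Once $\nu$ is known, we
use the method with the smaller time bound. In either case the workspace is
$\softO(\ell+S)$.

\paragraph{Time.}
Within a group, each position belongs to $O(1)$ of the intervals $J$.
So~\eqref{eq:budget} gives $\sum\nu=O(k)$, and the group costs $\softO(b+S)$.
If this bound or the bound $\nu\le102k$ is exceeded, a filter has failed, and
we abandon the group. Any $M$ consecutive arrivals involve $O(1)$ groups per
piece, which gives the bound on their total time.

For a batch starting at alignment $s_0$, all input is known when
$T[s_0+\ceil{\ell/2}+b-2]$ arrives. Its first answer is due at position
$s_0+M-1\ge s_0+b+\ell-1$. We can therefore spread its work over more than
$\ell/2$ arrivals, with $O(1)$ batches per piece in progress. Finished answers
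wait in a buffer of size $O(M)$. The time per arrival is
\[
 \softO\bigl(\min\{|\Sigma|,\sqrt\ell,1+S/\ell\}\bigr)
 \le\softO\bigl(\min\{|\Sigma|,S^{1/3}\}\bigr).\qedhere
\]
\end{proof}

An exact algorithm with time $\softO(\ell^{1+\beta})$ replaces $\sqrt\ell$ by
$\ell^\beta$ in the last display. Since
$\min\{\ell^\beta,S/\ell\}\le S^{\beta/(1+\beta)}$, this gives the worst-case
bound $\softO(\eps^{-2\beta/(1+\beta)})$ stated in Section~\ref{sec:intro}.

\section{Combining the prefix and suffix matchers}
\label{sec:combine}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L$ from Theorem~\ref{thm:prefix} and put $M=\min\{m,25L\}$. For every
power of two $k<2m$, run the matcher of Theorem~\ref{thm:suffix} and, if $M<m$,
that of Theorem~\ref{thm:prefix}. At alignment $s$, choose the least $k$ at
which no output is $\bot$, and let $E_s$ be the sum of its outputs. Then
$|E_s-d_s|\le\eps k/2$. If $d_s\ge1$, we have $k<2d_s$, so
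$|E_s-d_s|\le\eps d_s$ and $E_s\ge1/2$. If $d_s=0$, we have $k=1$ and
$|E_s|\le1/4$. We output zero when $E_s<1/2$, and $E_s$ otherwise.

There are $O(\log m)$ thresholds and $M=\softO(\eps^{-2})$, which gives the
space and worst-case time. Since $L\ge\eps^{-2}$, the amortized time is
$\softO(1+\eps^{-2}/M)=\softO(1+\eps^{-2}/m)$.

If $\eps\ge m^{-1/2}$, then $M\ge\ceil{\eps^{-2}}$, so any $\ceil{\eps^{-2}}$
consecutive arrivals cost $\softO(\eps^{-2})$. Buffer the text in chunks of
this length and process each chunk evenly while the next one arrives. When the
text ends, continue with $O(\eps^{-2})$ idle steps. Each step takes $\softO(1)$
time, and each answer is delayed by at most $2\ceil{\eps^{-2}}$ steps.
\end{proof}

\section*{AI disclosure}

The results and the text of this paper were produced by Claude, an AI model.

\appendix
\section{Standard tools and word arithmetic}
\label{sec:tools}

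The following evaluation method is due to Anderson and Dahleh~\cite{AD}. We use
it in the form proved in~\cite[Lemma~A.1]{U26a}.

\begin{lemma}\label{lem:nufft}
Let $\zeta_1,\ldots,\zeta_R$ be roots of unity of a common order, given by
their exponents. Suppose that this order, $B$, $R$ and all inputs are
polynomially bounded. The map
$(a_y)_{0\le y<B}\mapsto(\sum_ya_y\zeta_l^y)_{1\le l\le R}$ and its transpose
can be evaluated to any inverse-polynomial error in $\softO(B+R)$ time and
words.
\end{lemma}

The filter combines Karloff's binary projections~\cite{Kar} with online
convolution.

\begin{lemma}\label{lem:filter}
For a pattern of length $\ell\le m$ and a threshold $k$, there is an algorithm
with $\softO(\ell)$ words and $\softO(1)$ worst-case time per arrival that
accepts or rejects each alignment on reading its last symbol. With high
probability, it accepts every alignment at distance at most $k$ and none at
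distance above $3k$.
\end{lemma}
\begin{proof}
Choose $O(\log n)$ independent maps $\Sigma\to\{0,1\}$, each uniform and
pairwise independent. Under each map, compute the exact binary distances
online. This takes $O(\ell)$ words and $O(\log^2\ell)$ worst-case time per
symbol~\cite{CEPP}. At an alignment with distance $d$, twice the binary
distance lies in $[0,2d]$ and has mean $d$. By Hoeffding's inequality, the
average over the maps is within $d/2$ of $d$ with high probability. Accept if
it is at most $3k/2$.
\end{proof}

The counter uses subsampling and sparse recovery; see~\cite{CF} for these
techniques.

\begin{lemma}\label{lem:counter}
Fix a string $X$ of length $O(m)$ and integers $K,L\ge1$. After preprocessing
$X$, an algorithm with $\softO(L)$ words reads a string $Y$ of the same length,
using $\softO(1)$ time per symbol and $\softO(L)$ time at the end. With high
probability, it rejects if $\Ham(X,Y)>4K$ and does not reject if
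$\Ham(X,Y)\le K$. Unless it rejects, it estimates the number of mismatches in
any interval within $K/\sqrt L$, in $\softO(1)$ time.
\end{lemma}
\begin{proof}
Let $\rho$ be the least power of two that is at least
$\min\{1,CL\log n/K\}$, for a large constant $C$. Sample positions with
probability $\rho$ and $O(\log n)$-wise independence. By the tail bounds for
limited independence~\cite{SSS}, the number of samples in a fixed set of at
most $4K$ positions is within $\rho K/\sqrt L$ of its mean with high
probability. We reject if more than $R=2\rho K=\softO(L)$ mismatches are
sampled. Otherwise we sort the sampled mismatches and answer a query by
dividing their number in the interval by $\rho$. The tail bound, applied to the
mismatches in each interval or to the first $4K$ mismatches, gives the
guarantees.

To find the sampled mismatches, put $\delta_u=Y[u]-X[u]$ at sampled positions.
Use $O(\log n)$ pairwise independent hash functions into $\Theta(R)$ buckets.
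Each bucket keeps $\sum\delta_u$, $\sum u\delta_u$, and a fingerprint
$\sum\delta_u\vartheta^u$ at a random point $\vartheta$ of a large prime field.
These sums detect and recover an entry that is alone in its bucket. If at most
$R$ entries are nonzero, each is alone in some bucket with high probability.
A fingerprint of the whole vector checks that all entries were recovered; if
they were not, we reject. All sums are linear, so the contribution of $X$ is
precomputed.
\end{proof}

\paragraph{Precision.}
Non-integer arithmetic occurs only in the sketches of
Section~\ref{sec:fourier}. The distribution $p$ is dyadic and is sampled
exactly. Other uniform choices use rejection sampling, stopped after
$O(\log n)$ trials at an inverse-polynomial cost in failure probability.
Since $1/p(z)$ is polynomially bounded, so is every stored scalar. A sketch
coordinate is a sum of polynomially many batch contributions. Before the median
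is taken, an estimate is a linear combination of sketch coordinates and stored
scalars with polynomially bounded coefficients. It therefore suffices to
compute scalars, phases, the series~\eqref{eq:taylor} and the maps of
Lemma~\ref{lem:nufft} to a small inverse-polynomial error. Each estimate then
changes by at most $1/\sqrt L$, and so does the median. Every number occupies
$O(1)$ words.

\section{Lower bounds}
\label{sec:lower}

The space bound is a known consequence of the gap Hamming problem. Deciding
whether two $t$-bit strings have distance at most $t/2-\sqrt t$ or at least
$t/2+\sqrt t$ needs $\Omega(t)$ bits of one-way communication~\cite{JKS}. Take
$t=\min\{\floor{\eps^{-2}},m\}$ and pad both strings with zeros to length $m$.
Alice preprocesses her string as the pattern and sends the state of the
matcher. Bob feeds his string as the text. Since $\eps\le1/\sqrt t$, the answer
separates the two cases. Hence the state has $\Omega(\min\{\eps^{-2},m\})$ bits.

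The next reduction concerns worst-case time with immediate answers.

\begin{proposition}\label{prop:barrier}
Let $\beta\ge0$. Suppose that for $\eps=m^{-1/2}$ a streaming matcher over
polynomial alphabets has worst-case time $\softO(\eps^{-\beta})$ per arrival.
Then, after polynomial-time preprocessing of $U\in\Sigma^\ell$, all exact
distances between $U$ and the windows of any $V\in\Sigma^{2\ell}$ can be
computed with high probability in time $\softO(\ell^{1+\beta})$.
\end{proposition}
\begin{proof}
Put $\eps=1/(5\ell)$ and $m=25\ell^2$, and let $\#$ be a new symbol. Use the
pattern $\#^{m-\ell}U$ and the text $\#^{m-\ell}V$. The prefix $\#^{m-\ell}$ of
the text is fed to the matcher during preprocessing, which leaves $2\ell$
arrivals. For $0\le s\le\ell$,
\[
 d_s=s+\Ham(U,V[s:s+\ell])\le2\ell .
\]
The error is at most $2/5$, so rounding recovers $d_s$.
\end{proof}

\section{Extension to \texorpdfstring{$L_1$}{L1} distance}
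\label{sec:l1}

\begin{corollary}
For polynomially bounded integer symbols, the sums $\sum_{j<m}|P[j]-T[s+j]|$
can be estimated in a stream to relative error $\eps$, with immediate answers,
using $\softO(\eps^{-2})$ words, $\softO(1+\eps^{-2}/m)$ amortized time and
$\softO(\eps^{-2/3})$ worst-case time per arrival.
\end{corollary}
\begin{proof}
The reduction of~\cite[Corollary~C.1]{U26a} runs $\softO(1)$ Hamming matchers
with relative error $\eps/O(\log^2m)$ on symbolwise images of $P$ and $T$ over a
polynomial alphabet. It uses $\softO(1)$ additional words and time per arrival.
Apply Theorem~\ref{thm:main} to each of these matchers.
\end{proof}

\end{document}
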